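\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmMain}{Theorem}
\newtheorem*{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{Sharp Bounds for Sums of High Order Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a character of odd order $d$ modulo a prime $q$. The recently obtained zero-free half-plane $\re(s)>7/8$ bounds all partial sums of $\chi$ by $O(\sqrt q\log\log q)$, which is best possible for quadratic characters. We show that, at any given length, almost all powers of $\chi$ have sums of size $o(\sqrt q\log\log q)$ as soon as $d\to\infty$. Unless $d$ is extremely small, the mean over the powers is
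$$O\big(\sqrt q\,\log\log q/\sqrt{\log\log\log q}\big),$$
and we prove that this is optimal. We also find the largest possible proportion of powers whose sums exceed $\sqrt q(\log\log q)^{\kappa}$, for $\kappa>3\sqrt3/(2\pi)$. It is a step function of $\kappa$, whose jumps are the odd order exponents of Granville and Soundararajan. When $d\geq q^{\e}$ the same upper bounds hold for the maximal sums. None of these results assumes the Generalized Riemann Hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
For a non-principal character $\chi$ modulo $q$ put
$$
S_\chi(x):=\sum_{n\leq x}\chi(n),\qquad M(\chi):=\max_x|S_\chi(x)|,
$$
and write $\log_k$ for the $k$-fold iterated logarithm. P\'olya and Vinogradov proved that $M(\chi)\ll\sqrt q\log q$. On the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV} obtained
\begin{equation}\label{eq:MV}
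M(\chi)\ll\sqrt q\log_2q,
\end{equation}
and Paley \cite{Pal} had found quadratic characters attaining this bound.

Characters of odd order behave differently. Set
$$
\kappa(s):=\frac{\sin \pi s}{\pi s}.
$$
Goldmakher \cite{Gold}, refining the work of Granville and Soundararajan \cite{GSPret}, showed on GRH that if $\chi$ has \emph{fixed} odd order $g$ then
\begin{equation}\label{eq:Gold}
M(\chi)\ll\sqrt q(\log_2q)^{\kappa(1/g)+o(1)}.
\end{equation}
The exponent is optimal \cite{GL}; see \cite{LamMan} and \cite{Expl} for the lower order factors.

Mangerel \cite{Man} studied characters whose order $d$ grows with $q$. He asked whether their level sets in $[1,q^\delta]$ are sparse, whether $S_\chi(x)=o(x)$ for $x>q^\delta$, and whether $M(\chi)=o(\sqrt q\log q)$. Towards the last question he proved, for prime $q$, that\footnote{We write $P^-(n)$ and $P^+(n)$ for the least and the largest prime factor of $n$, with $P^+(1):=1$, and $e(t):=e^{2\pi it}$.}
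\begin{equation}\label{eq:Man}
\frac1d\sum_{1\leq\ell\leq d-1}M(\chi^\ell)\ll(\sqrt q\log q)\left(\sqrt{\frac{\log_3q}{\log_2q}}+\frac1{P^-(d)}\right).
\end{equation}
Mangerel and You \cite{ManYou} later treated general moduli and orders.

The situation has since been changed by the quasi-Riemann hypothesis.
\begin{thm1}[OpenAI \cite{QRH}]
No Dirichlet $L$-function vanishes in the half-plane $\re(s)>7/8$.
\end{thm1}
\noindent Given this theorem, which we use throughout, the arguments of \cite{MV} and \cite{GSLarge} prove \eqref{eq:MV} and answer the three questions of \cite{Man} in their qualitative form (see Remark \ref{rem:known}). Thus \eqref{eq:MV} is now the bound to be improved.

\subsection{Motivating Questions}
The proof of \eqref{eq:Gold} does not carry over in the same way. It needs cancellation in
\begin{equation}\label{eq:primesum}
\sum_{p\leq X}\chi(p)e(p\alpha)
\end{equation}
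for every $\alpha$, with $X$ far smaller than $q$. For typical $\alpha$, passing from additive to multiplicative characters costs a factor $X^{1/4}$. One would therefore need a zero-free half-plane reaching past $\re(s)=3/4$. If \eqref{eq:primesum} is bounded trivially then the primes alone may contribute $\sqrt q\log_2q$ to $M(\chi)$. Following \cite{Man}, we ask whether a large order can make up for this.

\begin{ques}\label{ques:mean}
If $\chi$ has large odd order, can \eqref{eq:MV} be improved on average over the powers of $\chi$? By exactly how much?
\end{ques}

\begin{ques}\label{ques:prop}
The exponent in \eqref{eq:Gold} tends to $1$ as the order grows. For how many powers of a character of large odd order can a bound with a fixed exponent $\kappa<1$ fail?
\end{ques}

\subsection{Main Results}
Our first theorem concerns Question \ref{ques:mean}. Its implicit constants are absolute.

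\begin{thmMain}\label{thm:mean}
Let $q$ be a large prime and let $\chi$ be a character modulo $q$ of odd order $d\geq3$.
\begin{enumerate}[(a)]
\item Uniformly in $x$,
$$
\frac1d\sum_{1\leq\ell\leq d-1}|S_{\chi^\ell}(x)|\ll(\sqrt q\log_2q)\left(\frac1{\sqrt{\log_3q}}+\frac{\log d}{\sqrt d}\right).
$$
\item We have
$$
\frac1d\sum_{1\leq\ell\leq d-1}M(\chi^\ell)\ll\sqrt q\left(\frac{\log_2q}{\sqrt{\log_3q}}+\log\frac{2\log q}{\log d}\right).
$$
\end{enumerate}
\end{thmMain}

By orthogonality, part (a) shows that for $x<q$ and $\omega^d=1$,
$$
|\{n\leq x:\chi(n)=\omega\}|=\frac xd+o(\sqrt q\log_2q)
$$
whenever $d\to\infty$ through odd values, however slowly. Part (b) improves on \eqref{eq:MV} whenever $\log d=(\log q)^{1-o(1)}$. Unlike \eqref{eq:Man}, neither bound depends on the prime factors of $d$.

Our second theorem concerns Question \ref{ques:prop}. For odd $g,d\geq3$ put
$$
\gamma(g,d):=\begin{cases}1/g&\text{if $d$ is prime,}\\ 2/(g+2)&\text{otherwise.}\end{cases}
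$$

\begin{thmMain}\label{thm:prop}
Fix an odd integer $g\geq3$, a real number $\kappa>\kappa(1/g)$, and $\e>0$. Let $\chi$ be a character of odd order $d$ modulo a prime $q$, and let $q\to\infty$.
\begin{enumerate}[(a)]
\item If $d\geq\log_2q$ then, uniformly in $x$,
$$
|\{1\leq\ell\leq d-1:|S_{\chi^\ell}(x)|>\sqrt q(\log_2q)^\kappa\}|\leq(\gamma(g,d)+o(1))d.
$$
\item If $d\geq q^\e$ then the same holds with $M(\chi^\ell)$ in place of $|S_{\chi^\ell}(x)|$.
\end{enumerate}
\end{thmMain}

Our third theorem shows that part (a) of each of these results is optimal.

\begin{thmMain}\label{thm:sharp}
Each of the following holds for infinitely many primes $q$, with some character $\chi$ modulo $q$ of odd order $d\geq(\log q)^{1/4}$ and some $x<q$.
\begin{enumerate}[(a)]
\item The order $d$ is prime, and
$$
\frac1d\sum_{1\leq\ell\leq d-1}|S_{\chi^\ell}(x)|\gg\frac{\sqrt q\log_2q}{\sqrt{\log_3q}}.
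$$
\item Given $0<s<2/5$ and $\kappa<\kappa(s)$: the order $d$ is prime, and $|S_{\chi^\ell}(x)|>\sqrt q(\log_2q)^\kappa$ for at least $sd$ values $1\leq\ell\leq d-1$.
\item Given an odd $h\geq3$ and $\kappa<\kappa(1/h)$: the order $d$ is a power of $h$, and $|S_{\chi^\ell}(x)|>\sqrt q(\log_2q)^\kappa$ for at least $2d/h$ values $1\leq\ell\leq d-1$.
\end{enumerate}
\end{thmMain}

Thus, if $\kappa(1/g)<\kappa<\kappa(1/(g+2))$, the largest limiting proportion in Theorem \ref{thm:prop}(a) is \emph{exactly} $2/(g+2)$. For prime orders, taking $s$ on either side of $1/g$ shows that neither the threshold $\kappa(1/g)$ nor the proportion $1/g$ can be lowered.

\subsection{More precise results}
For the rest of the paper $q$ is a large prime, and
$$
W:=(\log q)^{25},\qquad y:=W^{40},\qquad \LL:=\sum_{p\leq y}\frac1p=\log_3q+O(1).
$$
We call $n$ \emph{friable} if $P^+(n)\leq y$. For a character $\psi$ modulo $q$ define
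\begin{align*}
T(\psi)&:=\max_{\alpha\in\mb R}\Big|\sum_{P^+(n)\leq y}\frac{\psi(n)\sin2\pi n\alpha}n\Big|,\\
E(\psi,\alpha)&:=\sum_{n\leq q}\frac{\psi(n)e(n\alpha)}n-\sum_{P^+(n)\leq y}\frac{\psi(n)e(n\alpha)}n,\qquad E^*(\psi):=\max_{\alpha\in\mb R}|E(\psi,\alpha)|.
\end{align*}
The series over friable $n$ converge absolutely. Our upper bounds follow from two separate results. The first uses only that $d$ is odd.

\begin{thm}\label{thm:friable}
Let $\chi$ be a character modulo $q$ of odd order $d\geq3$.
\begin{enumerate}[(a)]
\item We have $\frac1d\sum_{1\leq\ell\leq d-1}T(\chi^\ell)\ll(\log y)/\sqrt\LL$.
\item Let $g\geq3$ be odd, $\kappa>\kappa(1/g)$ and $q\geq q_0(g,\kappa)$. Then $T(\chi^\ell)>(\log y)^\kappa$ for at most $\gamma(g,d)d+1$ values $1\leq\ell\leq d-1$.
\end{enumerate}
\end{thm}

The second is where the size of $d$ matters.

\begin{thm}\label{thm:rough}
\
\begin{enumerate}[(a)]
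\item Every non-principal $\psi$ modulo $q$ satisfies $E^*(\psi)\ll\log_2q$.
\item If $\exp((\log_2q)^2)\leq z\leq q$ then all but $O(z^4)$ non-principal $\psi$ modulo $q$ satisfy $E^*(\psi)\ll\log(2\log q/\log z)$.
\item If $\chi$ is a character modulo $q$ of order $d\geq2$ then, uniformly in $\alpha$,
$$
\frac1d\sum_{1\leq\ell\leq d-1}|E(\chi^\ell,\alpha)|^2\ll1+\frac{(\log d)^2(\log_2q)^2}d.
$$
\end{enumerate}
\end{thm}

\subsection{Remarks on the results}
\begin{rem}\label{rem:known}
Theorem \ref{thm:rough}(a), and hence \eqref{eq:MV}, is the argument of \cite{MV} with \cite{QRH} in place of GRH. Similarly, the case $\alpha=0$ of \eqref{eq:uniform} below gives $S_\psi(x)=o(x)$ when $\log x/\log_2q\to\infty$, which was proved on GRH in \cite{GSLarge}. We include the proofs because we need their ingredients, and claim no novelty for these two statements.
\end{rem}

\begin{rem}\label{rem:limits}
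We do not prove \eqref{eq:Gold} unconditionally for any individual character. Nor do we know that Theorems \ref{thm:mean}(b) and \ref{thm:prop}(b) are sharp when $d\geq q^\e$. On GRH one has $E^*(\psi)\ll1$ for all non-principal $\psi$ (see Section \ref{subsec:max}). In that case the second term in Theorem \ref{thm:mean}(b) disappears, Theorem \ref{thm:prop}(b) needs only $d\to\infty$, and Theorem \ref{thm:sharp} shows that both are optimal.
\end{rem}

\begin{rem}
The observation that an odd number of characters with large sums cannot have principal product is due to Granville and Soundararajan \cite[Thm. 2]{GSPret}. Mangerel \cite[Sec. 6]{Man} turned it into a statement about sum-free sets in $\mb Z/d\mb Z$. We keep this plan, but prove the product estimate with the optimal exponent (Lemma \ref{lem:relation}), and use a bound for graphs without short odd cycles that is insensitive to subgroups. The role of the primes in exponential sums with multiplicative coefficients is already visible in \cite{MV}; see \cite{GraLam} for recent work on such sums. For $L$-values over thin sets of characters, see \cite{DKMS}.
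\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:elem} contains two elementary lemmas. In Section \ref{sec:back} we collect the estimates we need and deduce Theorems \ref{thm:mean} and \ref{thm:prop}. Theorems \ref{thm:friable} and \ref{thm:rough} are proved in Sections \ref{sec:friable} and \ref{sec:rough}, which are independent of one another. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Elementary Arguments about Relations of Odd Length}\label{sec:elem}
The first part of the next lemma is a classical argument in graph theory; compare \cite{AES}.

\begin{lem}\label{lem:girth}
Let $d$ be odd and let $A=-A$ be a non-empty subset of $\mb Z/d\mb Z$ with $0\notin A$. Let $h$ be the least odd integer such that some $h$ elements of $A$, not necessarily distinct, sum to $0$.
\begin{enumerate}[(a)]
\item If $h\geq5$ then $|A|\leq2d/h$. In all cases $|A|\leq3d/h$.
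\item If $d$ is prime and $g<h$ is an odd positive integer then $|A|\leq d/g+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The integer $h$ exists because $da=0$ for $a\in A$, and $h\geq3$.

(a) The case $h=3$ is trivial, so let $h\geq5$. Join two residues when their difference is in $A$. Then $h$ is the length of a shortest closed walk of odd length, say $(v_i)_{i\in\mb Z/h\mb Z}$. Suppose that a residue $w$ is joined to $v_i$ for three indices $i$. These cut the walk into three arcs, one of which has odd length $\lambda$. Closing this arc through $w$ gives $\lambda+2\geq h$. The other two arcs then have length $1$, and closing one of them gives a closed walk of length $3$, a contradiction. Counting the pairs $(i,w)$ with $w-v_i\in A$ now gives $h|A|\leq2d$.

(b) The $g$-fold sumset of $A$ omits $0$, so $g(|A|-1)+1\leq d-1$ by the Cauchy--Davenport theorem.
\end{proof}

\begin{lem}\label{lem:cos}
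Let $|z_1|=\dots=|z_h|=1$ and $z_1\cdots z_h=e^{i\phi}$ with $|\phi|\leq\pi$. Then $\re(z_1+\dots+z_h)\leq h\cos(\phi/h)$.
\end{lem}
\begin{proof}
Define a unitary map on $\mb C^h$ by $U\mathbf e_j=z_j\mathbf e_{j+1}$, with indices modulo $h$. Since $U^h=e^{i\phi}I$, every eigenvalue of $U$ has real part at most $\cos(\phi/h)$. It remains to note that $\sum_jz_j=\langle U\mathbf v,\mathbf v\rangle$ for $\mathbf v=(1,\dots,1)$.
\end{proof}

\section{Background and Proof Strategy}\label{sec:back}
\subsection{Standard estimates}
For functions $f_1,f_2$ with values in the closed unit disc, the pretentious distance is given by
$$
\mb D(f_1,f_2)^2:=\sum_{p\leq y}\frac{1-\re f_1(p)\bar{f_2(p)}}p.
$$
By \cite[Lem. 3.1]{GSPret} it satisfies
\begin{equation}\label{eq:tri}
\mb D(f_1f_3,f_2f_4)\leq\mb D(f_1,f_2)+\mb D(f_3,f_4).
\end{equation}

The theorem of \cite{QRH} and the explicit formula \cite[Chs. 19--20]{Dav} show that for any non-principal character $\xi$ modulo $k$ and any $X\geq2$,
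\begin{equation}\label{eq:QRH}
\sum_{p\leq X}\xi(p)\ll X^{7/8}\log^2(kX).
\end{equation}
This is our only use of \cite{QRH}. Applying it by partial summation to the primes $p>(k(2+|t|))^{20}$, and bounding the other primes trivially, we obtain
\begin{equation}\label{eq:smallmod}
\sum_{p\leq y}\frac{\xi(p)p^{it}}p\ll\log\LL\qquad\text{for non-principal }\xi,\quad k\leq(\log y)^{\LL},\quad|t|\leq\LL.
\end{equation}

For $u\geq1$ we have, by \cite[Thm. III.5.1]{Ten} and by Rankin's trick respectively,
\begin{equation}\label{eq:friable}
\sum_{\substack{n\leq y^u\\P^+(n)\leq y}}1\ll y^ue^{-u/2},\qquad\sum_{\substack{n>y^u\\P^+(n)\leq y}}\frac1n\ll e^{-u}\log y.
\end{equation}

Finally, suppose that $|\alpha-b/r|\leq r^{-2}$ with $(b,r)=1$. If $f$ is multiplicative, $|f|\leq1$ and $2\leq R\leq r\leq X/R$, then by \cite[Cor. 1]{MV},
\begin{equation}\label{eq:minor}
\sum_{n\leq X}f(n)e(n\alpha)\ll\frac X{\log X}+\frac{X(\log R)^{3/2}}{\sqrt R}.
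\end{equation}
For any $X\geq2$, Vinogradov's estimate \cite[Ch. 25]{Dav} reads
\begin{equation}\label{eq:Vin}
\sum_{n\leq X}\Lambda(n)e(n\alpha)\ll\big(Xr^{-1/2}+X^{4/5}+(Xr)^{1/2}\big)(\log X)^4.
\end{equation}

\subsection{Deductions of Theorems \ref{thm:mean} and \ref{thm:prop}}
A character of odd order is even. For even non-principal $\psi$ modulo $q$, P\'olya's Fourier expansion takes the form
\begin{equation}\label{eq:Polya}
S_\psi(\alpha q)=\frac{\tau(\psi)}\pi\sum_{n\leq q}\frac{\bar\psi(n)\sin2\pi n\alpha}n+O(\log q),
\end{equation}
where $\tau(\psi)$ is the Gauss sum. Taking complex conjugates, we get
\begin{equation}\label{eq:split}
|S_\psi(\alpha q)|\ll\sqrt q\,\big(T(\psi)+|E(\psi,\alpha)|+|E(\psi,-\alpha)|+1\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mean} assuming Theorems \ref{thm:friable} and \ref{thm:rough}]
Part (a) follows from \eqref{eq:split}, Theorem \ref{thm:friable}(a), Theorem \ref{thm:rough}(c) and the Cauchy--Schwarz inequality.

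For (b), put $z:=d^{1/8}$. It suffices to show that the mean of $E^*(\chi^\ell)$ is $O(\log(2\log q/\log d))$. If $z<\exp((\log_2q)^2)$ this follows from Theorem \ref{thm:rough}(a). Otherwise Theorem \ref{thm:rough}(b) gives the bound for all but $O(\sqrt d)$ powers, and the remaining powers contribute $\ll d^{-1/2}\log_2q\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop} assuming Theorems \ref{thm:friable} and \ref{thm:rough}]
Choose $\kappa'$ with $\kappa(1/g)<\kappa'<\kappa$, and note that $\kappa'>\kappa(1/3)>3/4$. By Theorem \ref{thm:friable}(b), $T(\chi^\ell)\ll(\log_2q)^{\kappa'}$ with at most $\gamma(g,d)d+1$ exceptions.

If $d\geq\log_2q$ then Theorem \ref{thm:rough}(c) and Chebyshev's inequality give $|E(\chi^\ell,\pm x/q)|\leq(\log_2q)^{3/4}$ with $o(d)$ exceptions. If $d\geq q^\e$ then Theorem \ref{thm:rough}(b) with $z=d^{1/8}$ gives $E^*(\chi^\ell)\ll_\e1$ with $o(d)$ exceptions. Both claims now follow from \eqref{eq:split}.
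\end{proof}

\subsection{Strategy of proof of Theorems \ref{thm:friable} and \ref{thm:rough}}
If $T(\psi)$ is large then $\psi$ is close to $\xi(n)n^{it}$ for an odd character $\xi$ of small modulus. A product of an odd number of odd characters is non-principal. Hence the powers with large $T(\chi^\ell)$ satisfy no short relation of odd length, and Lemma \ref{lem:girth} bounds their number.

In $E(\psi,\alpha)$, the major arcs are handled by \eqref{eq:QRH}. On the minor arcs, integers with two large factors are handled by a bilinear estimate. This leaves sums like \eqref{eq:primesum}. We cannot bound these for a given character. However, \eqref{eq:QRH} makes distinct characters nearly orthogonal on the primes, so few of them can correlate with any one phase.

\section{Proof of Theorem \ref{thm:friable}}\label{sec:friable}
For a character $\psi$ modulo $q$ define
$$
\Delta(\psi):=\min\{\mb D(\psi,\xi(n)n^{it}):\xi\text{ an odd character of modulus}\leq\log y,\ |t|\leq1\}.
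$$
Clearly $\Delta(\bar\psi)=\Delta(\psi)$ and $T(\bar\psi)=T(\psi)$.

\subsection{Bounding $T(\psi)$ in terms of $\Delta(\psi)$}
The two results of this subsection are variants of estimates in \cite{GSPret}, \cite{Gold} and \cite{LamMan}. We prove them in the form we need.

\begin{lem}\label{lem:Halasz}
Let $f$ be completely multiplicative, with $|f|\leq1$ and $f(p)=0$ for $p>y$. Put $D:=\min_{|t|\leq1}\mb D(f,n^{it})^2$. Then for all $N\leq\infty$,
$$
\sum_{n\leq N}\frac{f(n)}n\ll(1+D)e^{-D}\log y+\log_2y.
$$
\end{lem}
\begin{proof}
Replace $D$ by $\min\{D,\log_2y\}$, and set $H:=e^{-D}\log y$ and $F(s):=\sum_nf(n)n^{-s}$. The Euler product gives $F(1+it)\ll H$ for $|t|\leq1$. By \eqref{eq:friable} we may assume that $2\leq N\leq y^{1+D}$.

Convolving the indicator function of $[-\log N,\log N]$ with the Fej\'er kernel, we have for $n\geq1$
$$
1_{n\leq N}=\frac1\pi\int_{-1}^1\frac{\sin(t\log N)}t(1-|t|)n^{-it}dt+O\Big(\frac1{1+|\log(n/N)|}\Big).
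$$
Multiply by $f(n)/n$ and sum. The error terms contribute $O(\log_2y)$, as one sees by treating $|\log(n/N)|\leq\log y$ and $|\log(n/N)|>\log y$ separately.

Put $t_0:=\min\{1,e^{2D}/\log y\}$. The range $|t|\leq t_0$ of the integral contributes
$$
\ll H\int_0^{t_0}\min\{\log N,1/t\}\,dt\ll(1+D)H.
$$
If $t_0<1$, we use the Fej\'er kernel once more to get
$$
\int_{-1}^1|F(1+it)|^2dt\ll\sum_{P^+(mn)\leq y}\frac1{mn(1+\log^2(m/n))}\ll\log y.
$$
By Cauchy--Schwarz, the range $t_0<|t|\leq1$ then contributes $\ll\sqrt{(\log y)/t_0}=H$.
\end{proof}

\begin{prop}\label{prop:T}
For any character $\psi$ modulo $q$,
$$
T(\psi)\ll(1+\Delta(\psi)^2)e^{-\Delta(\psi)^2}\log y+(\log y)^{3/4}.
$$
\end{prop}
\begin{proof}
Let $f$ be the restriction of $\psi$ to the friable integers. Fix $\alpha$ and put $R:=(\log y)^{2/3}$. At most one reduced fraction $b/r$ has $r\leq R$ and $|\alpha-b/r|\leq R^{-3}$. If there is one, set $N:=|\alpha-b/r|^{-1}\in[R^3,\infty]$. Otherwise set $N:=R^3$.

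Let $X>NR$. By Dirichlet's theorem there is a reduced fraction $b'/r'$ with $r'\leq X/R$ and $|\alpha-b'/r'|\leq R/(r'X)<1/N$. The definition of $N$ forces $r'>R$, so \eqref{eq:minor} applies at $\pm\alpha$. By partial summation, the terms $NR<n\leq y^{\LL}$ contribute $\ll(\log y)^{2/3+o(1)}$ to $\sum_nf(n)\sin(2\pi n\alpha)/n$. The terms $n>y^\LL$ contribute $O(1)$ by \eqref{eq:friable}, and the terms $N<n\leq NR$ contribute $O(\log R)$.

If $b/r$ does not exist then the terms $n\leq N$ also contribute $O(\log R)$, and we are done. Otherwise we replace $\alpha$ by $b/r$ in these terms, at a cost of $O(1)$. Sorting $n$ by $a=(n,r)$ and expanding in characters,
$$
\sum_{n\leq N}\frac{f(n)\sin(2\pi nb/r)}n=\sum_{ak=r}\frac{f(a)}{ia\,\varphi(k)}\sum_{\substack{\xi\bmod k\\\xi(-1)=-1}}\tau(\bar\xi)\xi(b)\sum_{n\leq N/a}\frac{f(n)\xi(n)}n,
$$
where $|\tau(\bar\xi)|\leq\sqrt k$.

Call $\xi$ modulo $k$ \emph{close} if $\re\sum_{p\leq y}\psi(p)\xi(p)p^{-1-it}\geq\LL/4$ for some $|t|\leq1$. Suppose there are $J$ close characters modulo $k$. Adding their inequalities and applying Cauchy--Schwarz and \eqref{eq:smallmod}, we get
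$$
(J\LL/4)^2\leq\LL\big(J\LL+O(J^2\log\LL)\big),
$$
so that $J\ll1$. Also $\sum_{ak=r}\sqrt k/(a\varphi(k))\ll\sum_{ak=r}r^{-1/3}\ll1$. Since $(1+D)e^{-D}$ is decreasing, Lemma \ref{lem:Halasz} shows that the close odd characters contribute
$$
\ll(1+\Delta(\psi)^2)e^{-\Delta(\psi)^2}\log y+\log_2y.
$$
For every other character the same lemma bounds the innermost sum by $(\log y)^{1/4+o(1)}$. These characters contribute $\ll R^{1/2}(\log y)^{1/4+o(1)}\ll(\log y)^{3/4}$ in total.
\end{proof}

\subsection{Relations of odd length}
\begin{lem}\label{lem:relation}
Let $h\geq3$ be odd, and let $\psi_1,\dots,\psi_h$ be characters modulo $q$ with principal product.
\begin{enumerate}[(a)]
\item If $h\leq\LL$ then $\sum_j\Delta(\psi_j)\geq\frac12\sqrt\LL$.
\item If $h$ is fixed and $q\to\infty$ then $\sum_j\Delta(\psi_j)^2\geq h(1-\kappa(1/h)-o(1))\LL$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_j$ and $t_j$ attain $\Delta(\psi_j)$, and put $\xi:=\xi_1\cdots\xi_h$ and $t:=t_1+\dots+t_h$. Then $\xi$ is an odd character to a modulus $k\leq(\log y)^h$, and $|t|\leq h$. As $q$ is a prime larger than $y$, we have $\psi_1(p)\cdots\psi_h(p)=1$ for all $p\leq y$.

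(a) By \eqref{eq:tri} and \eqref{eq:smallmod},
$$
\sum_j\Delta(\psi_j)\geq\mb D(1,\xi(n)n^{it})=(\LL+O(\log\LL))^{1/2}.
$$

(b) The primes dividing $k$ are at most $\log y$, so their reciprocals sum to $o(\LL)$. For any other $p\leq y$, write $\xi(p)p^{it}=e^{-i\phi_p}$ with $|\phi_p|\leq\pi$. The numbers $\psi_j(p)\bar{\xi_j}(p)p^{-it_j}$ have product $e^{i\phi_p}$. Lemma \ref{lem:cos} therefore gives
\begin{equation}\label{eq:rel}
\sum_j\Delta(\psi_j)^2\geq h\LL-h\sum_{\substack{p\leq y\\p\nmid k}}\frac{\cos(\phi_p/h)}p-o(\LL).
\end{equation}
For $|\phi|\leq\pi$ we have the absolutely convergent Fourier series
$$
\cos(\phi/h)=\kappa(1/h)\Big(1+2\sum_{\nu\geq1}\frac{(-1)^{\nu-1}\cos\nu\phi}{\nu^2h^2-1}\Big).
$$
Put $c_\nu:=\re\sum_{p\leq y}\xi^\nu(p)p^{i\nu t-1}$, so that $|c_\nu|\leq\LL$, and fix $\nu$. If $\xi^\nu$ is non-principal then $c_\nu=o(\LL)$ by \eqref{eq:smallmod}. This covers every odd $\nu$. If $\xi^\nu$ is principal then
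$$
c_\nu=\log|\zeta(1+1/\log y-i\nu t)|+o(\LL)\geq-o(\LL),
$$
since $\nu t$ is bounded and $\zeta$ has no zeros with $\re(s)\geq1$. The Fourier coefficients with even $\nu$ are negative. Hence, by absolute convergence, the sum over $p$ in \eqref{eq:rel} is at most $(\kappa(1/h)+o(1))\LL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:friable}]
(a) For $v\geq1$ let $A_v:=\{\ell\neq0:\Delta(\chi^\ell)\leq v\}\subseteq\mb Z/d\mb Z$. If an odd number $h$ of elements of $A_v$ sum to $0$, then either $h>\LL$ or, by Lemma \ref{lem:relation}(a), $hv\geq\frac12\sqrt\LL$. In both cases $h\geq\sqrt\LL/(2v)$. Lemma \ref{lem:girth}(a) gives $|A_v|\leq6vd/\sqrt\LL$. By Proposition \ref{prop:T},
$$
\frac1d\sum_{1\leq\ell\leq d-1}T(\chi^\ell)\ll\frac{\log y}{\sqrt\LL}\sum_{v\geq1}v^3e^{-(v-1)^2}+(\log y)^{3/4}\ll\frac{\log y}{\sqrt\LL}.
$$

(b) Let $A:=\{\ell\neq0:T(\chi^\ell)>(\log y)^\kappa\}$, which we may assume is non-empty. Since $\kappa>3/4$, Proposition \ref{prop:T} shows that $\Delta(\chi^\ell)^2\leq(1-\kappa+o(1))\LL$ for $\ell\in A$. For odd $3\leq h\leq g$ we have $\kappa(1/h)\leq\kappa(1/g)<\kappa$. By Lemma \ref{lem:relation}(b), no $h$ elements of $A$ sum to $0$. Thus Lemma \ref{lem:girth} applies with $h\geq g+2\geq5$, and gives the claim.
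\end{proof}

\section{Proof of Theorem \ref{thm:rough}}\label{sec:rough}
In this section $\psi$ is a non-principal character modulo $q$. Every non-friable integer has a unique factorization
\begin{equation}\label{eq:factor}
n=mp,\qquad p>y,\quad P^+(m)\leq p.
\end{equation}

\subsection{Estimates for every character}
\begin{lem}\label{lem:major}
Let $y\leq X\leq2q$, and suppose that $|\beta-b/r|\leq2W^2/X$ for some integers $b$ and $1\leq r\leq W^2$. Then for any interval $I\subseteq(y,X]$,
$$
\sum_{p\in I}\psi(p)e(p\beta)\ll X/W.
$$
\end{lem}
\begin{proof}
On the reduced residues modulo $r$, the function $e(nb/r)$ is a linear combination of characters $\xi$ modulo $r$. By Parseval's identity and Cauchy--Schwarz, the absolute values of the coefficients sum to at most $\sqrt r\leq W$. Each $\psi\xi$ is non-principal, as $r<q$. By \eqref{eq:QRH} and partial summation, the sum is $\ll W^3X^{7/8}\log^2q$. Since $X^{1/8}\geq W^5$, the claim follows.
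\end{proof}

For $y\leq X\leq q$ let $B(X)$ be the sum of $\psi(n)e(n\alpha)$ over the non-friable $n\leq X$ for which $m>W$ in \eqref{eq:factor}.

\begin{lem}\label{lem:all}
Let $y\leq X\leq q$ and $u:=\log X/\log y$. Uniformly in $\alpha$ we have $B(X)\ll X/\log^2q$ and
\begin{equation}\label{eq:uniform}
\sum_{n\leq X}\psi(n)e(n\alpha)\ll\frac X{\log X}+Xe^{-u/2}.
\end{equation}
\end{lem}
\begin{proof}
Choose a reduced fraction $b/r$ with $r\leq X/W$ and $|\alpha-b/r|\leq W/(rX)$.

Suppose first that $r\leq W$. For each $m\leq X/y$, the primes $p$ in \eqref{eq:factor} with $mp\leq X$ are those in a subinterval of $(y,X/m]$. By Lemma \ref{lem:major} with $\beta=m\alpha$, they contribute $O(X/(mW))$. Summing over $m$ bounds both $B(X)$ and the non-friable part of \eqref{eq:uniform} by $O(X(\log q)/W)$. The friable part is bounded by \eqref{eq:friable}.

Suppose next that $r>W$. Then \eqref{eq:uniform} follows from \eqref{eq:minor} with $R=W$. Split $B(X)$ into $O(\log^2q)$ sums over $U<m\leq2U$ and $P<p\leq2P$, where $U\geq W$, $P\geq y$ and $UP\leq X$. Apply Cauchy--Schwarz in $p$ and let $p$ run over all integers in $(P,2P]$. For each pair $m,m'$, the conditions $P^+(mm')\leq p\leq X/\max\{m,m'\}$ define an interval. Hence the squared modulus of each sum is
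$$
\ll P\sum_{U<m,m'\leq2U}\min\Big\{P,\frac1{\|(m-m')\alpha\|}\Big\}\ll PU\Big(\frac Ur+1\Big)(P+r\log r)\ll\frac{X^2\log q}W,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Thus $B(X)\ll X(\log q)^{-10}$.
\end{proof}

By partial summation, \eqref{eq:uniform} gives for $y\leq z\leq q$
\begin{equation}\label{eq:tail}
\sum_{z<n\leq q}\frac{\psi(n)e(n\alpha)}n\ll\log\frac{2\log q}{\log z}+(\log y)\exp\Big(-\frac{\log z}{2\log y}\Big).
\end{equation}
Taking $z=y$, and bounding the other terms of $E(\psi,\alpha)$ trivially by $O(\log y)$, we obtain Theorem \ref{thm:rough}(a).

\subsection{All phases simultaneously}\label{subsec:max}
\begin{proof}[Proof of Theorem \ref{thm:rough}(b)]
Let $X=2^jy\leq z$ with $j\geq0$ an integer. Call $\psi$ \emph{exceptional at $X$} if
$$
\Big|\sum_{X<p\leq v}\psi(p)e(p\beta)\Big|>X^{19/20}
$$
for some $\beta\in[0,1]$ and some integer $v\leq2X$. Moving $\beta$ to the nearest multiple of $1/\lceil X^2\rceil$ changes the sum by $O(1)$. So each exceptional character has a sum of modulus at least $\frac12X^{19/20}$ at one of $O(X^3)$ pairs $(\beta,v)$.

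Suppose that $J$ distinct characters $\psi_1,\dots,\psi_J$ do so at the same pair. For suitable $a_i$ of modulus $1$, Cauchy--Schwarz and \eqref{eq:QRH} give
$$
J^2X^{19/10}\ll X\sum_{X<p\leq2X}\Big|\sum_{i\leq J}a_i\psi_i(p)\Big|^2\ll JX^2+J^2X^{15/8}\log^2q.
$$
Since $X^{1/40}\geq W$, this forces $J\ll X^{1/10}$. Summing over the pairs and over $X$, only $O(z^4)$ characters are exceptional at some $X\leq z$.

Let $\psi$ be any other non-principal character. By partial summation,
$$
\sum_{p\in I}\frac{\psi(p)e(p\beta)}p\ll y^{-1/20}
$$
for all $\beta$ and all intervals $I\subseteq(y,z]$. By \eqref{eq:factor}, the non-friable $n\leq z$ contribute $\ll y^{-1/20}\log z\ll1$ to $E(\psi,\alpha)$. As $\log z/\log y\gg\log_2q$, the friable $n>z$ contribute $O(1)$ by \eqref{eq:friable}, and the last term in \eqref{eq:tail} is also $O(1)$. The claim follows from \eqref{eq:tail}.
\end{proof}

On GRH no non-principal character is exceptional at any $X\leq q$. Indeed, choose $r\leq X^{2/3}$ with $|\beta-b/r|\leq1/(rX^{2/3})$. The proof of Lemma \ref{lem:major} then gives the bound $O(X^{5/6}\log^2q)$. Taking $z=q$, we recover the estimate $E^*(\psi)\ll1$ of \cite{GSPret} that was used in Remark \ref{rem:limits}.

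\subsection{A fixed phase}
\begin{proof}[Proof of Theorem \ref{thm:rough}(c)]
By \eqref{eq:friable}, the bound for $B(X)$ and partial summation,
\begin{equation}\label{eq:Eprime}
E(\psi,\alpha)=\sum_{m\leq W}\frac{\psi(m)}m\sum_{y<p\leq q/W}\frac{\psi(p)e(mp\alpha)}p+O(1).
\end{equation}
Here we have also discarded the terms with $q/W<p\leq q/m$, which contribute $\ll(\log W)^2/\log q$.

Split the primes into blocks $(P,2P]$ with $P=2^jy$. Call a block \emph{major} if $|\alpha-b/r|\leq W/P$ for some $b$ and some $r\leq W^2$, and \emph{minor} otherwise. By Lemma \ref{lem:major}, the major blocks contribute $\ll(\log q)(\log W)/W\ll1$ to \eqref{eq:Eprime}. Let $\mc P$ be the set of primes $y<p\leq q/W$ in minor blocks. It does not depend on $\psi$. We have $E(\psi,\alpha)=E_1(\psi)+E_2(\psi)+O(1)$, where $E_1$ and $E_2$ consist of the terms of \eqref{eq:Eprime} with $p\in\mc P$ and with $m\leq d$ and $m>d$, respectively.

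For $E_1$ we use positivity. The mean of $\chi^\ell(p)\bar{\chi}^\ell(p')$ over all $\ell$ modulo $d$ is $0$ or $1$. Hence, for each $m$,
$$
\frac1d\sum_{0\leq\ell\leq d-1}\Big|\sum_{p\in\mc P}\frac{\chi^\ell(p)e(mp\alpha)}p\Big|^2\leq\frac1d\sum_{0\leq\ell\leq d-1}\Big|\sum_{y<p<q}\frac{\chi^\ell(p)}p\Big|^2\ll\frac{(\log_2q)^2}d+\frac1W,
$$
where we used \eqref{eq:QRH} for $\ell\neq0$. Minkowski's inequality over $m\leq\min\{d,W\}$ gives
$$
\frac1d\sum_{1\leq\ell\leq d-1}|E_1(\chi^\ell)|^2\ll\frac{(\log d)^2(\log_2q)^2}d+1.
$$

For $E_2$, let $(P,2P]$ be minor and let $1\leq\nu\leq W$. Choose a reduced fraction $b/r$ with $r\leq P/W$ and $|\nu\alpha-b/r|\leq W/(rP)$. Then $r>W$, since otherwise the fraction $b/(\nu r)$ would make the block major. By \eqref{eq:Vin} and partial summation in each block,
$$
\sum_{p\in\mc P}\frac{e(p\nu\alpha)}p\ll W^{-1/2}(\log q)^5\ll(\log q)^{-7}.
$$
Applying Cauchy--Schwarz and expanding the square, we find for every $\psi$ that
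$$
|E_2(\psi)|^2\ll(\log_2q)\sum_{p\in\mc P}\frac1p\Big|\sum_{d<m\leq W}\frac{\psi(m)e(mp\alpha)}m\Big|^2\ll\frac{(\log_2q)^2}d+1.
$$
The theorem follows.
\end{proof}

\section{Characters with Many Large Powers}\label{sec:sharp}
We first prescribe the values of a character at small primes. We use the following case of a theorem of Weiss \cite{Weiss}, made explicit by Thorner and Zaman \cite[Thm. 1.1]{TZ}.

\begin{thm1}[Weiss]
Let $K$ be a number field of degree $n_K$ and absolute discriminant $D_K$. Let $L/K$ be a finite abelian extension, and let $Q$ be the largest norm of the conductor of a character of $\operatorname{Gal}(L/K)$. Every element of $\operatorname{Gal}(L/K)$ is the Frobenius of a prime ideal $\mathfrak q$ of $K$, unramified in $L$, whose norm is a rational prime and satisfies $\log N\mathfrak q\ll\log(2D_KQ\,n_K^{n_K})$.
\end{thm1}

\begin{lem}\label{lem:prescribe}
Let $d\geq3$ be odd, and let $\omega_p$ be a $d$th root of unity for each prime $p\leq d$. There is a prime $q>d$ with $\log q\ll d^3$, and a character $\chi$ modulo $q$ of order dividing $d$, such that $\chi(p)=\omega_p$ for all $p\leq d$.
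\end{lem}
\begin{proof}
Let $K:=\mb Q(e(1/d))$ and $L:=K(p^{1/d}:p\leq d)$. Suppose that a positive rational $a$ is a $d$th power in $K$.Then its real $d$th root lies in the abelian field $K$, so all conjugates of this root are real. As $d$ is odd, the root is rational. By Kummer theory there is therefore an element of $\operatorname{Gal}(L/K)$ multiplying each $p^{1/d}$ by $\omega_p$.

Each character of $\operatorname{Gal}(L/K)$ cuts out a field $F$ of degree $n\leq d^2$ over $\mb Q$, unramified outside the primes $p\leq d$. By Hensel's bound for the different, $p$ divides $D_F$ to a power at most $n(1+\log n/\log p)$. Hence $\log D_F\ll d^3$, and $\log Q\ll d^3$ by the conductor-discriminant formula.

Let $\mathfrak q$ be the prime ideal given by Weiss's theorem for the element above, and put $q:=N\mathfrak q$. A prime ideal of $K$ above $p\leq d$ divides $p$ to a power less than $d$, so it ramifies in $K(p^{1/d})$. Thus $q>d$. We take $\chi$ to be the $d$th power residue symbol modulo $\mathfrak q$.
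\end{proof}

For large $d$ these primes satisfy $d\geq(\log q)^{1/4}$. Next we evaluate the sums, as in the lower bound arguments of \cite{GSPret} and \cite{GL}.

\begin{lem}\label{lem:evaluate}
Fix an odd prime $m$. Let $d$ be large in terms of $m$, and let $q>d$ be a prime with $\log q\leq d^4$. Let $\psi$ be an even non-principal character modulo $q$. Suppose that $\psi(p)=F(p)$ for all primes $m<p\leq d$, where $F$ is a function of modulus $1$ on $(\mb Z/m\mb Z)^\times$, and put
$$
\widehat F(\xi):=\frac1{m-1}\sum_{1\leq a\leq m-1}F(a)\bar\xi(a).
$$
If some odd character $\xi_0$ modulo $m$ has $\lambda:=\re\widehat F(\xi_0)\geq3/4$, then
$$
|S_\psi(q/m)|\gg_m\sqrt q(\log d)^\lambda.
$$
\end{lem}
\begin{proof}
As $q/m$ is not an integer, \eqref{eq:Polya} holds exactly at $\alpha=1/m$ if the sum is taken over all $n\geq1$. Expanding $\sin(2\pi n/m)$ in characters gives
$$
S_\psi(q/m)=\frac{\tau(\psi)}{\pi i(m-1)}\sum_{\substack{\xi\bmod m\\\xi(-1)=-1}}\tau(\bar\xi)L(1,\bar\psi\xi).
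$$
The primes $p>d^{100}$ contribute $O_m(1)$ to $\log L(1,\bar\psi\xi)$ by \eqref{eq:QRH}, and the primes $d<p\leq d^{100}$ contribute $O(1)$ trivially. By Mertens' theorem in progressions modulo $m$,
$$
|L(1,\bar\psi\xi)|\asymp_m(\log d)^{\re\widehat F(\xi)}.
$$
Parseval's identity gives $|\widehat F(\xi)|\leq\sqrt7/4<0.7$ for $\xi\neq\xi_0$, so the term $\xi=\xi_0$ dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each part we fix $m$, let $d\to\infty$, take $q$ and $\chi$ from Lemma \ref{lem:prescribe}, and set $x:=q/m$. Values $\omega_p$ that are not specified are taken to be $1$. Note that $\log d\geq\frac14\log_2q$.

(a) Let $m=3$ and let $d$ be prime. Put $\omega_p:=e(1/d)$ for $p\equiv2\pmod3$, so that $\chi$ has order $d$. For $\psi=\chi^\ell$ and the odd character modulo $3$ we have $\lambda=\sin^2(\pi\ell/d)$. If $|\ell/d-1/2|\leq(\log_2d)^{-1/2}$ then $\lambda\geq1-\pi^2/\log_2d$, and Lemma \ref{lem:evaluate} gives $|S_{\chi^\ell}(x)|\gg\sqrt q\log d$. Hence
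$$
\frac1d\sum_{1\leq\ell\leq d-1}|S_{\chi^\ell}(x)|\gg\frac{\sqrt q\log d}{\sqrt{\log_2d}}\gg\frac{\sqrt q\log_2q}{\sqrt{\log_3q}}.
$$

For the remaining parts let $m$ be a sufficiently large prime, put $k:=m-1$, and let $\xi$ generate the characters modulo $m$. Then $\xi^j$ is odd precisely when $j$ is odd. Write $\xi(a)=e(b(a)/k)$, where $b(a)$ is an integer in $(-k/2,k/2]$.

(b) Choose $s<s'<2/5$ with $\kappa(s')>\kappa$. Note that $\kappa(s')>\kappa(2/5)>3/4$. Let $d$ be prime and put $\omega_p:=e(b(p)/d)$ for $p>m$. Then $\chi$ has order $d$. Suppose that
$$
k\ell/d=j+\sigma,\qquad j\text{ odd},\quad|\sigma|\leq s'.
$$
This holds for $s'd+O(k)\geq sd$ values $1\leq\ell\leq d-1$. For $\psi=\chi^\ell$ and $\xi_0=\xi^j$ we have
$$
\lambda=\frac1k\sum_{-k/2<b\leq k/2}\cos\frac{2\pi b\sigma}k=\int_{-1/2}^{1/2}\cos(2\pi\sigma v)\,dv+O(1/k)\geq\kappa(s')-O(1/k).
$$
The right-hand side exceeds $\max\{\kappa,3/4\}$ if $m$ is large enough, and Lemma \ref{lem:evaluate} gives the claim.

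(c) Let $d$ be a power of $h$. Put $\omega_2:=e(1/d)$, so that $\chi$ has order $d$. For $p>m$ let $\omega_p$ be an $h$th root of unity nearest to $\xi(p)$, chosen to depend only on $p$ modulo $m$. If $\ell\equiv\pm1\pmod h$ then, for $\psi=\chi^\ell$ and $\xi_0=\xi^{\pm1}$,
$$
\lambda=\frac1k\sum_{b\bmod k}\cos\Big(\frac{2\pi}h\Big\|\frac{hb}k\Big\|\Big)=\kappa(1/h)+O(1/k).
$$
Again this exceeds $\max\{\kappa,3/4\}$ for large $m$. There are $2d/h$ such values of $\ell$, and Lemma \ref{lem:evaluate} completes the proof.
\end{proof}

\end{document}
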